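# Euler factors and conductors from the stable reduction: a proof by counting dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouw and Wewers showed how the stable reduction of a curve over a $p$-adic field, with its Galois action, determines the local $L$-factor and the conductor exponent. We give a short proof, including the wildly ramified case. It uses no Néron models, relative Picard schemes, vanishing cycles or monodromy pairing. These are replaced by one dimension count and by the fact that a Jacobian over a $p$-adic field has finitely many rational points of $\ell$-power order.

## 1. Introduction

### 1.1. The theorem

Let $K$ be a finite extension of $\mathbb Q_p$ with residue field $\mathbb F_q$. Fix an algebraic closure $\bar K$, with valuation ring $\bar{\mathcal O}$ and residue field $k$. For a finite extension $M/K$, let $G_M\supset I_M$ be its absolute Galois group and inertia group. Fix a prime $\ell\ne p$ and write $H^1(X)=H^1_{\text{ét}}(X,\mathbb Q_\ell)$.

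Let $Y/K$ be a smooth, projective, geometrically connected curve of genus $g$, and put $V=H^1(Y_{\bar K})$. Its local $L$-factor and conductor exponent are
$$L(Y/K,s)=\det(1-q^{-s}\sigma_q^{-1}\mid V^{I_K})^{-1},\qquad f_{Y/K}=2g-\dim V^{I_K}+\delta .$$
Here $\sigma_q$ is an arithmetic Frobenius and $\delta$ is the Swan conductor, defined as follows [Se, §2.1]. Take an $I_K$-stable filtration of $V$ such that $I_K$ acts on $\operatorname{gr}V$ through the inertia group $\Gamma_0$ of a finite Galois extension of $K$. If $\Gamma_i$ are the ramification groups of that extension in the lower numbering, then
$$\delta=\sum_{i\ge1}\frac{|\Gamma_i|}{|\Gamma_0|}\bigl(2g-\dim(\operatorname{gr}V)^{\Gamma_i}\bigr).\tag{1}$$
This number does not depend on the choices.

Now let $L/K$ be a finite Galois extension with group $\Gamma$, ramification groups $\Gamma_i$ and residue field $\mathbb F_L$. Let $\mathcal Y$ be a semistable model of $Y_L$ to which the action of $\Gamma$ extends. *Semistable* means that $\mathcal Y$ is flat and proper over $\mathcal O_L$ with nodal geometric special fibre. *Nodal* means reduced with at most ordinary double points. For $g\geq2$ and suitable $L$, the stable model of Deligne and Mumford is an example.

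Let $\bar Y$ be the special fibre of $\mathcal Y$. The quotient $Z=\bar Y/\Gamma$ is a curve over $\mathbb F_q$, called the *inertial reduction*. Write $p_a$ for the arithmetic genus.

**Theorem 1** (Bouw–Wewers).

1. *There is a natural $G_K$-isomorphism $H^1(Z_k)\cong V^{I_K}$. Hence $L(Y/K,s)=P_1(Z,q^{-s})^{-1}$, where $P_1(Z,t)=\det(1-t\operatorname{Frob}_q\mid H^1(Z_k))$.*
2. *The conductor exponent is*
$$f_{Y/K}=2g-\dim H^1(Z_k)+\sum_{i\ge1}\frac{|\Gamma_i|}{|\Gamma_0|}\bigl(2g-2p_a(\bar Y/\Gamma_i)\bigr).$$
3. *If $Y$ has semistable reduction over some tamely ramified extension of $K$, then $f_{Y/K}=2g-\dim H^1(Z_k)$.*

*In particular, $\bar Y$ with its $\Gamma$-action determines $L(Y/K,s)$ and $f_{Y/K}$.*

This is [BW, Theorem 1.1], in the stronger form given in [BW, §§2.3 and 2.6]. The polynomial $P_1$ can be found by counting points, since the zeta function of $Z$ is
$$\frac{P_1(Z,t)}{(1-t)\prod_j\bigl(1-(qt)^{d_j}\bigr)},$$
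where the $j$-th irreducible component of $Z$ has $d_j$ geometric components. (The word "denominator" in [BW, Theorem 1.1] is a slip for this numerator, as [BW, §2.3] shows.)

### 1.2. Known proofs

Put $C=\bar Y\otimes_{\mathbb F_L}k$. The theorem has two substantial ingredients:

* the *invariant cycle theorem* $V^{I_L}=H^1(C)$;
* a description of the quotient $V/H^1(C)$, which is needed for $\delta$.

Bouw and Wewers obtain the first from the Néron model of the Jacobian, the Serre–Tate description of inertia invariants [ST, Lemma 2], and Raynaud's comparison of the Néron model with the relative Picard functor [BLR, 9.5.4 and 9.7.2]. For the second they quote the structure theory of $V$ from [Ab]. Dokchitser, Dokchitser and Morgan [DDM] later described the whole $G_K$-module $V$. They use the same results on Néron models, together with Grothendieck's filtration of the Tate module [SGA7, IX, §12].

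Another classical route computes the monodromy at each node by the Picard–Lefschetz formula [SGA7, XV], and then uses positivity of a quadratic form on the dual graph. See [CCDI] for a $p$-adic counterpart. For the first ingredient one can also pass to a regular model and use purity together with the semidefiniteness of the intersection matrix.

### 1.3. What is new

Our contribution is the proof of Proposition 5, which gives both ingredients at once and uses none of these theories. Let $T\subset H^1(C)$ be the part coming from the dual graph. We show directly that
$$H^1(C)\ \subseteq\ V^{I_L}\ \subseteq\ T^\perp ,$$
where $\perp$ refers to the cup product. The outer spaces both have dimension $2g-\dim T$, so all three are equal. The first equality is the invariant cycle theorem. The second identifies $V/H^1(C)$ with the dual of $T$, up to a Tate twist. The argument never examines the surface $\mathcal Y$ at a node, and it needs no regular model and no positivity statement.

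The separate ideas are classical. The relation $T\perp V^{I_L}$ is part of Grothendieck's orthogonality theorem [SGA7, IX, 2.4], and it is well known that Frobenius eigenvalues force such orthogonality. Deligne combines Frobenius weights with duality in his invariant cycle theorem in equal characteristic [De, §3.6]. Lemma 4 is an easy case of Mattuck's theorem [Ma]. Lemmas 2, 3 and 6 are standard, and we include their proofs.

What I have not seen elsewhere is the observation that finiteness of torsion gives the orthogonality *before anything is known about $V^{I_L}$*, so that a dimension count then computes $V^{I_L}$. The opposite deduction, from monodromy theory to the vanishing of Galois invariants, is carried out in all dimensions in [Ya].

Our argument needs the residue field to be finite, as it is in Theorem 1. It does not give the invariant cycle theorem over arbitrary residue fields.

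Sections 2–4 prove Theorem 1. Section 5 is an independent supplement that constructs $\mathcal Y$ for superelliptic curves, the application made in [BW].

### 1.4. Background used

We use the basic formalism of étale cohomology. In particular, $H^1$ classifies torsors, and direct image under a finite morphism is exact, with stalks computed on the fibres. We also use three textbook facts.

* **(S1) Proper base change.** If $X$ is proper over a henselian local ring and has closed fibre $X_0$, then $H^1(X,\mathbb Z/\ell^n)\to H^1(X_0,\mathbb Z/\ell^n)$ is bijective [SGA4, XII, 5.5].
* **(S2) Smooth curves.** A smooth projective connected curve of genus $h$ over $\bar K$ or $k$ has $\dim H^1=2h$. The twist $V(1)$ is the rational Tate module of the Jacobian $J$ of $Y$. The cup product $\langle\ ,\ \rangle\colon V\times V(1)\to\mathbb Q_\ell$ is perfect and $G_K$-invariant [Mi, III §4 and V §2].
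* **(S3) The special fibre.** The curve $C$ is connected and $p_a(C)=g$. This is Zariski's connectedness theorem together with the constancy of $\chi(\mathcal O)$ in a flat proper family.

The group $G_K$ acts diagonally on $\mathcal Y'=\mathcal Y\otimes_{\mathcal O_L}\bar{\mathcal O}$. On the generic fibre $Y_{\bar K}$ this is the usual action. On the closed fibre $C$, the subgroup $I_K$ acts $k$-linearly through $I_K/I_L=\Gamma_0$.

## 2. Three lemmas

For a connected projective nodal curve $X$ over $k$ with normalization $\nu\colon\tilde X\to X$, put
$$T(X)=\ker\bigl(H^1(X)\to H^1(\tilde X)\bigr).$$

**Lemma 2.** *We have $\dim H^1(X)+\dim T(X)=2p_a(X)$. Every automorphism of the scheme $X$ acts on $T(X)$ with finite order.*

*Proof.* Suppose that $X$ has $r$ nodes and that $\tilde X$ has $c$ components, of genera $g_1,\dots,g_c$. The cokernel of $\mathbb Q_\ell\to\nu_*\mathbb Q_\ell$ is supported at the nodes and has rank one at each. This gives an exact sequence
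$$0\to\mathbb Q_\ell\to\mathbb Q_\ell^{\,c}\to\bigoplus_{x\text{ node}}\mathbb Q_\ell^{\nu^{-1}(x)}/\mathbb Q_\ell\to H^1(X)\to H^1(\tilde X)\to0 .$$
So $\dim T(X)=r-c+1$ and $\dim H^1(X)=r-c+1+2\sum g_j$. The same sequence for $\mathcal O_X\to\nu_*\mathcal O_{\tilde X}$ gives $p_a(X)=r-c+1+\sum g_j$. This proves the formula.

Some power of any automorphism fixes the $2r$ points above the nodes. By the exact sequence, that power acts trivially on $T(X)$. ∎

**Lemma 3.** *There is a natural $G_K$-equivariant injection $H^1(C)\hookrightarrow V$.*

*Proof.* For $\Lambda=\mathbb Z/\ell^n$, restriction and (S1) give equivariant maps
$$H^1(C,\Lambda)\xleftarrow{\ \sim\ }H^1(\mathcal Y',\Lambda)\longrightarrow H^1(Y_{\bar K},\Lambda).$$
It suffices to show that the second map is injective, and then to pass to the limit and invert $\ell$.

Let $\operatorname{Spec}A$ be an affine open subset of $\mathcal Y$. For a finite extension $M/L$ with uniformizer $\pi$, put $A_M=A\otimes_{\mathcal O_L}\mathcal O_M$. If $a\in A_M$ and $a/\pi$ is integral over $A_M$, then a power of $a$ lies in $\pi A_M$. Since $A_M/\pi A_M$ is reduced, $a\in\pi A_M$. It follows that $A_M$ is integrally closed in $A_M[1/p]$. Taking the union over $M$, we see that $A'=A\otimes_{\mathcal O_L}\bar{\mathcal O}$ is integrally closed in $A'[1/p]$.

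A $\Lambda$-torsor on $\mathcal Y'$ is given over $\operatorname{Spec}A'$ by a finite $A'$-algebra $B$. A section over the generic fibre is an $A'$-algebra map $B\to A'[1/p]$. Its image is integral over $A'$, so it lies in $A'$. Thus the section extends uniquely over each such open set, and hence over $\mathcal Y'$. So a torsor that is trivial on $Y_{\bar K}$ is trivial. ∎

**Lemma 4.** *For every finite extension $M/K$ we have $V(1)^{G_M}=0$.*

*Proof.* By (S2), a nonzero invariant would give infinitely many points of $\ell$-power order in $J(M)$. The group $J(M)$ is an $M$-analytic Lie group, and it is compact because $J$ is projective. In an analytic chart centred at the origin, multiplication by $\ell$ has the form
$$[\ell](z)=\ell z+O(\|z\|^2),$$
where $\|\cdot\|$ is the maximum norm. Since $|\ell|=1$, we have $\|[\ell](z)\|=\|z\|$ on a small ball around $0$. That ball therefore contains no nonzero point of $\ell$-power order. So $J(M)[\ell^\infty]$ is a discrete subgroup of a compact group, and is finite. ∎

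## 3. The dimension count

Put $T=T(C)$, and use Lemma 3 to regard $T\subset H^1(C)$ as $G_K$-submodules of $V$. By (S2), pairing with $T$ defines a $G_K$-equivariant surjection $V\to T^\vee(-1)$. Let $T^\perp$ be its kernel.

**Proposition 5.** *We have $H^1(C)=V^{I_L}=T^\perp$. In particular, there is an exact sequence of $G_K$-modules*
$$0\to H^1(C)\to V\to T^\vee(-1)\to0 .\tag{2}$$

*Proof.* Put $U=V^{I_L}$. Since $I_L$ acts trivially on $C$, we have $H^1(C)\subseteq U$.

By Lemma 2, some positive power $\varphi$ of a Frobenius element of $G_L$ acts trivially on $T$. Together, $\varphi$ and $I_L$ topologically generate $G_M$ for a finite unramified extension $M/L$. Inertia acts trivially on $\mathbb Q_\ell(1)$, so the kernel of $\varphi-1$ on $U(1)$ is $V(1)^{G_M}$. This is zero by Lemma 4. Hence $\varphi-1$ is surjective on $U(1)$. For $a\in T$ and $u\in U(1)$ we have
$$\langle a,(\varphi-1)u\rangle=\langle\varphi^{-1}a-a,\ u\rangle=0 .$$
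Therefore $U\subseteq T^\perp$.

Finally, Lemma 2 and (S3) give
$$\dim H^1(C)=2g-\dim T=\dim T^\perp .$$
So both inclusions are equalities. ∎

## 4. Proof of Theorem 1

It remains to take invariants under finite groups. For smooth curves, the next lemma appears in [DD, Theorem 3.1].

**Lemma 6.** *Let a finite group $H$ act $k$-linearly on a connected projective nodal curve $X$ over $k$. Then $X/H$ is nodal, and pullback gives isomorphisms*
$$H^1(X/H)\cong H^1(X)^H,\qquad T(X/H)\cong T(X)^H .$$

The action need not be faithful, and $|H|$ may be divisible by $p$ or $\ell$.

*Proof.* The completed local ring of $X/H$ at the image of a closed point $x$ is the ring of invariants of the stabilizer $H_x$ in $\hat{\mathcal O}_{X,x}$. The invariants of a finite group of $k$-automorphisms of $k[[u]]$ form a complete discrete valuation ring with residue field $k$, hence a power series ring. This settles the smooth points. At a node,
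$$\hat{\mathcal O}_{X,x}=\{(a,b)\in k[[u]]\times k[[v]]:a(0)=b(0)\}.$$
If $H_x$ preserves each branch, the invariant ring again has this form. Otherwise, projection to the first factor identifies it with $k[[u]]^{H'}$, where $H'\subset H_x$ is the subgroup preserving each branch. So $X/H$ is nodal.

Let $\rho\colon X\to X/H$ be the quotient map and let $\Lambda=\mathbb Z/\ell^n$. Since $\rho$ is finite, $H^1(X,\Lambda)=H^1(X/H,\rho_*\Lambda)$. The geometric fibres of $\rho$ are $H$-orbits, so $(\rho_*\Lambda)^H=\Lambda$, as one sees on stalks. Thus $\sum_{h\in H}h$ defines a map of sheaves $\rho_*\Lambda\to\Lambda$. In the limit we obtain a map $\operatorname{tr}\colon H^1(X)\to H^1(X/H)$ with
$$\operatorname{tr}\circ\rho^*=|H|,\qquad \rho^*\circ\operatorname{tr}=\sum_{h\in H}h .$$
As $|H|$ is invertible in $\mathbb Q_\ell$, this proves the first isomorphism.

The same argument applies to $\tilde X$. The curve $\tilde X/H$ is normal, and it is finite and birational over $X/H$, so it is the normalization of $X/H$. Taking kernels gives the second isomorphism. ∎

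**Proof of Theorem 1.**

*Part 1.* The scheme $\bar Y\otimes_{\mathbb F_q}k$ is a disjoint union indexed by the $\mathbb F_q$-embeddings $\mathbb F_L\to k$. The group $\Gamma$ permutes the pieces transitively, and the piece $C$ has stabilizer $\Gamma_0$. Quotients commute with extension of the ground field, so the $G_K$-equivariant map $C\to Z_k$ identifies $Z_k$ with $C/\Gamma_0$. By Proposition 5 and Lemma 6,
$$V^{I_K}=(V^{I_L})^{\Gamma_0}=H^1(C)^{\Gamma_0}\cong H^1(Z_k).$$
As for any variety over $\mathbb F_q$, the element $\sigma_q^{-1}$ acts on $H^1(Z_k)$ as the Frobenius endomorphism. This gives the formula for $L(Y/K,s)$.

*Part 2.* Use the filtration (2). As an $I_K$-module, $\operatorname{gr}V=H^1(C)\oplus T^\vee$, and $I_K$ acts on it through $\Gamma_0$. A representation of a finite group over $\mathbb Q_\ell$ and its dual have invariants of the same dimension. So Lemmas 6 and 2 give
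$$\dim(\operatorname{gr}V)^{\Gamma_i}=\dim H^1(C/\Gamma_i)+\dim T(C/\Gamma_i)=2p_a(C/\Gamma_i)=2p_a(\bar Y/\Gamma_i).$$
Substitute this in (1) and use Part 1.

*Part 3.* Suppose that $Y$ has a semistable model over a finite tame extension $K'/K$. Apply (2) to that model, with $K'$ in place of both $K$ and $L$. It shows that $I_{K'}$ acts unipotently on $V$. The wild inertia group of $K$ lies in $I_{K'}$, and its image in $\Gamma$ is $\Gamma_1$. So the finite group $\Gamma_1$ acts unipotently, and therefore trivially, on the space $\operatorname{gr}V$ of Part 2. By (1), $\delta=0$. ∎

## 5. Supplement: the model of a superelliptic curve

Bouw and Wewers apply Theorem 1 to superelliptic curves. They obtain the required model [BW, §4.3] from a general theorem on admissible covers, adapted from [LL, Theorem 2.3]. For cyclic covers the familiar local Kummer computation is enough. We give it for completeness and claim no novelty for it.

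Let $p\nmid n$ and $F\in K(x)^\times$. Suppose that $y^n=F(x)$ defines a geometrically irreducible curve whose smooth projective model $Y$ has genus at least $2$. Let $D\subset\mathbb P^1(\bar K)$ be the branch locus, that is, the set of points where the order of $F$ is not divisible by $n$. Then $|D|\ge3$. Put $L_0=K(D)$, and let $L/L_0$ be a finite extension with uniformizer $\pi$.

Let $\mathcal X$ be the stably marked model of $(\mathbb P^1_L,D)$ [GHP]. It is the unique minimal semistable model in which the points of $D$ extend to disjoint sections of the smooth locus. Its special fibre is a tree of projective lines $X_v$, and it is the base change of the corresponding model over $L_0$.

Let $N_v$ be the order of $F$ along $X_v$, and let $\bar F_v$ be the restriction of $\pi^{-N_v}F$ to $X_v$. Let $\mathcal Y$ be the normalization of $\mathcal X$ in the function field of $Y_L$.

**Theorem 7** ([BW, §4.3]). *The model $\mathcal Y$ is semistable if and only if $n\mid N_v$ for all $v$. This holds whenever $n$ divides the ramification index $e(L/L_0)$.*

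*If $\mathcal Y$ is semistable, the nodes of its special fibre are exactly the points above the nodes of the special fibre of $\mathcal X$. The reduced preimage of $X_v$ is then the smooth projective curve, possibly disconnected, with equation*
$$y_v^n=\bar F_v,\qquad y_v=\pi^{-N_v/n}y .$$

*Proof.* If $\mathcal Y$ is semistable, then $\pi$ has order one along a component $w$ above $X_v$. Hence $N_v=n\operatorname{ord}_w(y)$. Also, passing from $L_0$ to $L$ multiplies each $N_v$ by $e(L/L_0)$.

Now assume that $n\mid N_v$ for all $v$. Over the local ring at the generic point of $X_v$, the equation $y_v^n=\pi^{-N_v}F$ extracts an $n$-th root of a unit. It defines a finite étale algebra, which is therefore the normalization. This gives the stated equation.

It remains to examine the closed points. Multiplying $F$ by an $n$-th power in $L(x)$ changes neither $\mathcal Y$ nor the $N_v$ modulo $n$. So we may assume that the divisor of $F$ on $\mathbb P^1_L$ is supported on $D$.

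Let $R$ be the completed ring of integers of the maximal unramified extension of $L$. Let $A$ be the completed local ring of $\mathcal X_R$ at a closed point of the special fibre. Our schemes are excellent, so normalization commutes with this base change and completion. We must therefore normalize $A$ in $\operatorname{Frac}(A)[y]/(y^n-F)$. We first show that, for a suitable coordinate $u$,
$$F=\varepsilon\,\pi^{N_v}u^a\qquad\text{with }\varepsilon\in A^\times,\ a\in\mathbb Z.\tag{3}$$

* *At a smooth point on $X_v$*, we have $A=R[[u]]$. Choose $u$ so that the marked section through the point, if there is one, is $u=0$. Then (3) follows from unique factorization.
* *At a node joining $X_v$ and $X_{v'}$*, we have $A=R[[u,u']]/(uu'-\pi^e)$ for some $e\ge 1$. This is a normal domain. Choose the labels so that $u$ has order $0$ along $X_v$ and order $e$ along $X_{v'}$. Choose $a$ so that $\varepsilon=F\pi^{-N_v}u^{-a}$ has order in $[0,e)$ along $X_{v'}$. Both $\varepsilon$ and $u$ have order $0$ along every other prime divisor, so $\varepsilon$ and $u/\varepsilon$ lie in $A$, and $u/\varepsilon$ is not a unit. Their product $u$ is not in the square of the maximal ideal, so $\varepsilon$ is a unit. This proves (3), and shows that $ae=N_{v'}-N_v$ is divisible by $n$.

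By Hensel's lemma, $\varepsilon\pi^{N_v}$ is an $n$-th power in $A$. Put $d=\gcd(n,a)$ and $m=n/d$. By (3), our algebra is a product of $d$ copies of the field $\operatorname{Frac}(A)(z)$, where $z^m=u$.

At a smooth point, the normalization of $A$ in this field is $R[[z]]$. At a node, $n\mid ae$ implies $m\mid e$, and the normalization is
$$R[[z,z']]/(zz'-\pi^{e/m}),\qquad u=z^m,\quad u'=z'^{\,m}.$$
Indeed, each of these rings is normal, is finite over $A$, and has the required fraction field. Their reductions modulo $\pi$ are $k[[z]]$ and $k[[z,z']]/(zz')$. In the second case one branch lies over $X_v$ and the other over $X_{v'}$. This proves the remaining assertions. ∎

For example, take $L$ to be the Galois closure over $K$ of $L_0(\pi_0^{1/n})$, where $\pi_0$ is a uniformizer of $L_0$. Then $L/L_0$ is tame and $\mathcal Y$ is semistable. The group $\operatorname{Gal}(L/K)$ acts on $\mathcal X$ by uniqueness, and hence on the normalization $\mathcal Y$. So Theorem 1 applies to this model.
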